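\documentclass[reqno]{amsproc}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{url,hyperref}
\hypersetup{citecolor=blue, linkcolor=blue, colorlinks=true}
\usepackage[margin=2cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PG}{\mathrm{PG}}
\newcommand\s{\mathcal{S}}
\newcommand\pol{\mathcal{P}}
\newcommand\F{\mathbb{F}}
\newcommand\h{\mathsf{H}}
\newcommand\Q{\mathsf{Q}}

\title{Every partial ovoid of type $(0,k)$ of $\h(3,q^2)$ is an ovoid or a Hermitian Veronesean}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Hermitian Veronesean, special set, partial ovoid, BLT-set, polar space}

\subjclass[2020]{51E12, 05B25, 51E20, 51A50}

\begin{document}

\begin{abstract}
Bamberg and Kealley (2026) proved that every special set of $\h(3,q^2)$, $q$ odd, is a Hermitian Veronesean.
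We replace the `$0$ or $2$' in the definition of a special set by `$0$ or $k$', for arbitrary $k$ and $q$, and show that ovoids are the only further examples.
We then solve the same problem in every finite classical polar space. The only additions to the list are the BLT-sets and one set of $16$ points of $\Q(4,5)$.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{special sets} of the Hermitian surface go back to a construction of generalised quadrangles by Shult and Thas \cite{ShultThas}, and they owe their name to Shult \cite{Shult}.
For $q$ odd, such a set consists of $q^2+1$ pairwise non-collinear points of $\h(3,q^2)$, and each remaining point of the surface must be collinear with none or two of them.
If the surface is given by the form $X_0Y_3^q+X_3Y_0^q-X_1Y_1^q-X_2Y_2^q$, then the basic example is the \emph{Hermitian Veronesean}
\[
\mathcal{V}:=\{(1,x,x^q,x^{q+1}):x\in\F_{q^2}\}\cup\{(0,0,0,1)\}.
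\]
It was characterised among special sets, under various hypotheses on triangles, in \cite{BMS,BV,CKM,Thas}.
Bamberg and Kealley \cite{BK} recently proved that no such hypothesis is needed: every special set is equivalent to $\mathcal{V}$.
This answered \cite[Open problem 6]{HT}.

We show that the number $2$ need not be prescribed either. A \emph{partial ovoid} of a polar space is a set of pairwise non-collinear points, and it is an \emph{ovoid} if it meets every generator.
We say that a partial ovoid $\s$ with at least two points has \emph{type $(0,k)$} if every point outside $\s$ is collinear with $0$ or $k$ points of $\s$.
Nothing is assumed about the size of $\s$, the value of $k$, or the characteristic.

There is a model for this question in the plane. Segre \cite{Segre} proved that the ovals of $\PG(2,q)$, $q$ odd, are conics.
Blokhuis and Sz\H{o}nyi \cite{BS} considered the sets that have one tangent at each point and meet all other lines in $0$ or $k$ points, and G\'acs \cite{Gacs} showed that these are ovals or unitals.
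The theorem of Bamberg and Kealley is the counterpart of Segre's theorem on the Hermitian surface. Our first result contains it as the case $k=2$, and supplies the counterpart of G\'acs' theorem.

\begin{theorem}\label{hermitian}
Let $q$ be any prime power and let $\s$ be a partial ovoid of $\h(3,q^2)$ of type $(0,k)$. Then either $k=q+1$ and $\s$ is an ovoid, or $k=2$, $q$ is odd, and $\s$ is projectively equivalent to the Hermitian Veronesean.
\end{theorem}

The ambient space need not be prescribed. A \emph{BLT-set} \cite{BLT} is a partial ovoid of $q+1$ points of $\Q(4,q)$, $q$ odd, no three of which are collinear with a common point.
We write $\h(4,q^2)^D$ for the point-line dual of $\h(4,q^2)$.

\begin{theorem}\label{maintheorem}
Let $\pol$ be a finite classical polar space of rank at least $2$, or $\h(4,q^2)^D$. Up to projective equivalence, the partial ovoids of $\pol$ of type $(0,k)$, for any $k$, are precisely the following:
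\begin{enumerate}
\item[(i)] the ovoids of $\pol$;
\item[(ii)] the Hermitian Veronesean of $\h(3,q^2)$, $q$ odd, where $k=2$;
\item[(iii)] the BLT-sets of $\Q(4,q)$, $q$ odd, where $k=2$;
\item[(iv)] the $16$ points $(1,\pm1,\pm1,\pm1,\pm1)$ of the quadric $\Q(4,5)$ with equation $X_0^2+\dots+X_4^2=0$, where $k=4$.
\end{enumerate}
\end{theorem}

The duals of the other thick classical generalised quadrangles are again classical \cite[\S3.2]{PT}, so Theorem \ref{maintheorem} also settles the corresponding problem for sets of lines in all of these quadrangles.
As a by-product, we obtain the cases of equality in a natural bound, and the completely regular cocliques of the collinearity graph.
(A set of vertices is \emph{completely regular} if the partition of the graph by distance from that set is equitable.)

\begin{corollary}\label{byproduct}
Let $\pol$ be as in Theorem \ref{maintheorem}, with $s+1$ points on a line. Let $\s$ be a partial ovoid with at least two points, and let $k$ be the largest number of points of $\s$ that are collinear with a common point.
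Then $|\s|\le (k-1)s+1$, and the following are equivalent: equality holds; $\s$ is completely regular in the collinearity graph; $\s$ is one of the sets \textup{(i)--(iv)}.
\end{corollary}

\section{Setup and proof of the main results}

Throughout, $\pol$ is as in Theorem \ref{maintheorem}, its lines have $s+1$ points, and $p$ is the prime dividing $s$.
The word `collinear' always refers to $\pol$, and two distinct collinear points are \emph{neighbours}.
A line of the ambient projective space is called a \emph{projective line}.
We write $m(u,v)$ and $m(u,v,x)$ for the number of common neighbours of the points listed.

\subsection{Counting}

\begin{lemma}\label{size}
Let $\s$ be a partial ovoid with at least two points, and let $k$ be the largest number of neighbours that a point has in $\s$. Then $k\ge2$ and $|\s|\le(k-1)s+1$, with equality if and only if $\s$ has type $(0,k)$.
\end{lemma}

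\begin{proof}
Two points of $\s$ have a common neighbour, so $k\ge 2$. Let $\ell$ be a line through $u\in\s$. Every other point of $\s$ is collinear with exactly one point of $\ell$, and that point is not $u$.
Each of the $s$ points of $\ell\setminus\{u\}$ accounts for at most $k-1$ points of $\s\setminus\{u\}$, which gives the bound.
Since $u$ and $\ell$ were arbitrary, equality holds exactly when every point with a neighbour in $\s$ has $k$ of them.
\end{proof}

\emph{From here until the end of Section \ref{sec:h4}, $\s$ is a partial ovoid of type $(0,k)$ that is not an ovoid.} Thus $|\s|=(k-1)s+1$.
A point outside $\s$ is \emph{free} if it has no neighbour in $\s$, and otherwise it is a \emph{$k$-point}. A line is \emph{external} if it contains a free point. External lines are disjoint from $\s$.

\begin{lemma}\label{free}
Every generator disjoint from $\s$ contains a free point. Moreover, $k$ divides $s-1$, and every external line consists of
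\[
z:=1+\frac{s-1}{k}
\]
free points and $(k-1)(z-1)+1$ points that are $k$-points.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $\pol$. If a generator is disjoint from $\s$, then each point of $\s$ is collinear with $(s^{r-1}-1)/(s-1)$ of its points.
So the number of $k$-points in the generator is $\frac{|\s|}{k}\cdot\frac{s^{r-1}-1}{s-1}$. As $|\s|<ks$, this is less than $(s^r-1)/(s-1)$, and some point is free.
In particular, external lines exist. Each point of $\s$ is collinear with exactly one point of an external line, so the number of $k$-points on that line is $|\s|/k=s-(s-1)/k$. The remaining claims follow.
\end{proof}

It follows that $2\le k\le s-1$, that $z\ge2$, and that $p$ divides neither $k$ nor $z-1$.
If $\pol$ is a generalised quadrangle of order $(s,t)$, then every $k$-point lies on exactly $t+1-k$ external lines, and so $k\le t$.
Finally, let $u,v\in\s$ be distinct. Each common neighbour of $u$ and $v$ has $k-2$ further neighbours in $\s$, and therefore
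\begin{equation}\label{triads}
\sum_{x\in\s\setminus\{u,v\}}m(u,v,x)=(k-2)\,m(u,v).
\end{equation}

\begin{proposition}\label{reduction}
The space $\pol$ is one of $\h(3,q^2)$, $\Q(4,q)$ with $q$ odd, $\h(4,q^2)$, or $\h(4,q^2)^D$.
\end{proposition}

\begin{proof}
The quadrangle $\Q^+(3,q)$ has $t=1<k$, so it does not occur. A parabolic quadric in even characteristic is isomorphic to a symplectic polar space.
It remains to exclude the symplectic spaces, and the quadrics and Hermitian varieties whose underlying vector space has dimension at least $6$.

In these cases $m(u,v)\equiv m(u,v,x)\equiv1\pmod s$ for distinct $u,v,x\in\s$. For a symplectic space, both numbers count all points of a non-empty projective subspace.
In the other cases, they count the singular points in a subspace of vector dimension $d\ge3$. This set is either a cone with a point as vertex, for which the congruence is clear, or a non-singular quadric or Hermitian variety.
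The latter have
\[
\frac{q^{d-1}-1}{q-1},\qquad \frac{q^{d-1}-1}{q-1}\pm q^{d/2-1},\qquad \frac{(q^d-(-1)^d)(q^{d-1}+(-1)^d)}{q^2-1}
\]
points, for a quadric with $d$ odd, a quadric with $d$ even, and a Hermitian variety respectively. The first two numbers are $1$ modulo $q$ and the third is $1$ modulo $q^2$.
Now \eqref{triads} gives $k\equiv|\s|\equiv1\pmod s$, contradicting $2\le k\le s-1$.
\end{proof}

\subsection{Power sums at a $k$-point}

In this subsection, $\pol$ is $\h(3,q^2)$, $\h(4,q^2)$, or $\Q(4,q)$ with $q$ odd. It is defined by a Hermitian or symmetric form $h$ on a vector space $V$ over $\F_s$, and we take $h$ to be linear in its first argument.
We use the same letter for a point and for a vector representing it.

For a $k$-point $Y$, let $K_Y:=\s\cap Y^\perp$ be its set of neighbours in $\s$. For $w\in Y^\perp$ and $x\in\s\setminus K_Y$, put
\[
\lambda_x(w):=\frac{h(w,x)}{h(Y,x)},\qquad \sigma_i^Y(w):=\sum_{x\in\s\setminus K_Y}\lambda_x(w)^i.
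\]
Thus $\lambda_x(w)$ is the unique scalar $\alpha$ for which $w-\alpha Y$ is orthogonal to $x$.
The function $\sigma_1^Y$ is a linear form on $Y^\perp$ and $\sigma_2^Y$ is a quadratic form. Their zeros do not depend on the chosen representatives.

\begin{lemma}\label{sums}
Let $Y$ be a $k$-point and let $0<i<s-1$.
\begin{enumerate}
\item[(a)] We have $\sigma_1^Y(Y)=1-k$.
\item[(b)] If $u\in K_Y$, then $\sigma_i^Y(u)=0$ and $\prod_{x\in\s\setminus K_Y}\lambda_x(u)=(-1)^{k-1}$.
\item[(c)] If $\langle Y,w\rangle$ is an external line and $T_w:=\{\alpha\in\F_s: w-\alpha Y\text{ is free}\}$, then $\sigma_i^Y(w)=-k\sum_{\alpha\in T_w}\alpha^i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $|\s\setminus K_Y|=(k-1)(s-1)$. For the rest, recall that $\sum_{\alpha\in\F_s}\alpha^i=0$ and $\prod_{\alpha\in\F_s^*}\alpha=-1$.

Let $u\in K_Y$ and $\alpha\ne0$. The point $u-\alpha Y$ has $k-1$ neighbours in $\s$ besides $u$. None of them is in $K_Y$, as it would then be collinear with $u$.
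So $\lambda_x(u)$ takes each non-zero value exactly $k-1$ times, and it is never zero. This proves (b).

In (c), a point of $K_Y$ is collinear with no point of $\langle Y,w\rangle$ other than $Y$. Hence $\lambda_x(w)$ takes each value in $\F_s\setminus T_w$ exactly $k$ times, and takes no value in $T_w$.
\end{proof}

Since $k\le s-1$, the lemma always applies with $i=1$, and it applies with $i=2$ if $k\ge3$. The next lemma says that these power sums cannot vanish too often along an external line.

\begin{lemma}\label{roots}
Let $\ell$ be an external line.
\begin{enumerate}
\item[(a)] The number of $k$-points $Y\in\ell$ such that $\sigma_1^Y$ vanishes identically on $\ell$ is at most $z-2$.
\item[(b)] If $k\ge3$, then there is a $k$-point $Y\in\ell$ such that $\sigma_1^Y$ and $\sigma_2^Y$ have no common zero on $\ell\setminus\{Y\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\ell=\langle e,e'\rangle$ with $e$ free, and let the other free points be $e'+a_je$ for $1\le j\le z-1$. Put $f(X):=\prod_j(X-a_j)$, and note that $f'(a_1)\ne0$.
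A $k$-point of $\ell$ has the form $Y=e'+be$ with $f(b)\neq0$, and for this point
\[
T_e=\{0\}\cup\{(b-a_j)^{-1}:1\le j\le z-1\}.
\]
By Lemma \ref{sums}(c), $\sigma_1^Y(e)=-kf'(b)/f(b)$. The polynomial $f'$ is non-zero of degree at most $z-2$, and $p\nmid k$, so (a) follows.

Now let $k\ge3$, and suppose that $\sigma_1^Y(w)=\sigma_2^Y(w)=0$, where $w=\beta e+\gamma Y$ and $\beta\ne0$. For a set $T$ of $z$ scalars, let
\[
D(T):=z\sum_{\alpha\in T}\alpha^2-\Big(\sum_{\alpha\in T}\alpha\Big)^2.
\]
Lemma \ref{sums}(c) gives $D(T_w)=0$. Since $T_w=\beta T_e+\gamma$, we have $D(T_w)=\beta^2D(T_e)$. Hence $D(T_e)=0$, which means that $b$ is a root of
\[
g(X):=z\sum_{j}\Big(\frac{f(X)}{X-a_j}\Big)^2-f'(X)^2 .
\]
This polynomial has degree at most $2z-4$, and it is non-zero because $g(a_1)=(z-1)f'(a_1)^2$ and $p\nmid z-1$.
The number of $k$-points on $\ell$ is at least $2z-1$ by Lemma \ref{free}, and (b) follows.
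\end{proof}

Call a $k$-point $Y$ \emph{spanning} if $Y$ and $K_Y$ together span $Y^\perp$.

\begin{lemma}\label{spanning}
If $p$ divides $k-1$, then every external line has at most $z-2$ spanning points.
\end{lemma}

\begin{proof}
By Lemma \ref{sums}(a) and (b), $\sigma_1^Y$ vanishes at $Y$ and on $K_Y$. So it is identically zero if $Y$ is spanning, and we may apply Lemma \ref{roots}(a).
\end{proof}

\begin{proposition}\label{flat}
Suppose that $\pol=\h(3,q^2)$, or that $\pol=\Q(4,q)$ and $k\ge3$. Then $p\nmid k-1$. For every $k$-point $Y$, the kernel of $\sigma_1^Y$ is a hyperplane of $Y^\perp$ that contains $K_Y$ but not $Y$.
\end{proposition}

\begin{proof}
The points of $K_Y$ give $k$ distinct singular points of $Y^\perp/Y$. These are at least two points of a projective line in the first case, and at least three points of a non-singular conic in the second. So every $k$-point is spanning.
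An external line contains at least $z$ of them by Lemma \ref{free}, and hence $p\nmid k-1$ by Lemma \ref{spanning}. The rest follows from Lemma \ref{sums}(a) and (b).
\end{proof}

\subsection{The Hermitian surface}

Let $\pol=\h(3,q^2)$, so that $s=q^2$ and $2\le k\le q$. For distinct $u,v\in\s$, we call $\s\cap\langle u,v\rangle$ a \emph{block}.
If $Y$ is a common neighbour of $u$ and $v$, then $K_Y$ lies on a projective line by Proposition \ref{flat}, and so $K_Y$ is the block through $u$ and $v$.
Thus every block has $k$ points, and every point of $\s$ lies in $(|\s|-1)/(k-1)=q^2$ blocks.

Fix representatives for the points of $\s$, and define
\[
\theta(u,u):=1,\qquad \theta(u,v):=-\frac{h(v,u)}{h(u,v)}=-h(u,v)^{q-1}\quad(u\ne v),\qquad \Theta(u,v,w):=\theta(u,v)\theta(v,w)\theta(w,u).
\]
We have $\theta(v,u)=\theta(u,v)^{-1}$. For distinct $u,v,w$, we have $\Theta(u,v,w)=-[u,v,w]^{q-1}$, where $[u,v,w]:=h(u,v)h(v,w)h(w,u)$ is the \emph{Segre invariant} of the triple.

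\begin{proposition}\label{segre}
Let $u,v,w\in\s$. Then $\Theta(u,v,w)^k=1$. Moreover, $\Theta(u,v,w)=1$ if and only if $u,v,w$ lie in a common block.
\end{proposition}

\begin{proof}
If two of the points coincide, then $\Theta(u,v,w)=1$ and there is nothing to prove. Otherwise, their Gram determinant is
\[
[u,v,w]+[u,v,w]^q=[u,v,w]\,\big(1-\Theta(u,v,w)\big).
\]
It vanishes exactly when the points lie on a projective line or span a degenerate plane. Such a plane would be $Y^\perp$ for a $k$-point $Y$, whereas $K_Y$ lies on a projective line. This proves the second statement.

For the first, let $K=K_Y$ be the block through two distinct points $u,v$. By Lemma \ref{sums}(b),
\[
\prod_{x\in\s\setminus K}h(u,x)=(-1)^{k-1}\prod_{x\in\s\setminus K}h(Y,x)=\prod_{x\in\s\setminus K}h(v,x),
\]
and so $\prod_{x\in\s\setminus K}\theta(u,x)=\prod_{x\in\s\setminus K}\theta(v,x)$. Put $c_u:=\prod_{x\in\s}\theta(u,x)$. Since $\Theta=1$ on triples from $K$, we obtain
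\[
\frac{c_u}{c_v}=\prod_{x\in K}\theta(u,x)\theta(x,v)=\theta(u,v)^k.
\]
Multiplying this identity over the pairs $(u,v)$, $(v,w)$, $(w,u)$ gives $\Theta(u,v,w)^k=1$.
\end{proof}

We now use Higman's inequality: a finite generalised quadrangle of order $(s',t')$ with $s'>1$ and $t'>1$ satisfies $t'\le s'^2$ (see \cite[1.2.3]{PT}).

\begin{proposition}\label{ktwo}
If $\pol=\h(3,q^2)$, then $k=2$.
\end{proposition}

\begin{proof}
Let $G$ be the group of $k$-th roots of unity in $\F_{q^2}$. It has order $k$, as $k$ divides $q^2-1$. Fix $o\in\s$ and put $\rho(u,v):=\Theta(o,u,v)\in G$. Then
\[
\rho(u,u)=1,\qquad \rho(v,u)=\rho(u,v)^{-1},\qquad \rho(u,v)\rho(v,w)\rho(w,u)=\Theta(u,v,w).
\]
Define a geometry with point set $\s\times G$, whose lines are the sets $\{u\}\times G$ and the sets
\[
L(u,\alpha,K):=\{(v,\alpha\rho(u,v)):v\in K\},
\]
where $K$ is a block, $u\in K$ and $\alpha\in G$. Since $\Theta=1$ on triples from $K$, we have $L(v,\beta,K)=L(u,\alpha,K)$ whenever $(v,\beta)\in L(u,\alpha,K)$.
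So every line has $k$ points, every point is on $q^2+1$ lines, and two points are on at most one line. For $u\ne v$, the points $(u,\alpha)$ and $(v,\beta)$ are joined if and only if $\beta=\alpha\rho(u,v)$.

Let $(x,\beta)$ be a point not on a line $L$. We claim that it is joined to exactly one point of $L$. This is clear if $L=\{u\}\times G$, so let $L=L(u,\alpha,K)$.
If $x\in K$, then we may take $u=x$. In that case $\beta\neq\alpha$, and $(x,\alpha)$ is the only such point.
If $x\notin K$, then the point of $L$ over $v$ is joined to $(x,\beta)$ exactly when $\beta=\alpha\rho(u,v)\rho(v,x)$. For distinct $v,w\in K$, Proposition \ref{segre} gives
\[
\frac{\rho(u,v)\rho(v,x)}{\rho(u,w)\rho(w,x)}=\rho(w,v)\rho(v,x)\rho(x,w)=\Theta(w,v,x)\ne1.
\]
So $v\mapsto\alpha\rho(u,v)\rho(v,x)$ is a bijection from $K$ to $G$, and the claim follows.

We have built a generalised quadrangle of order $(k-1,q^2)$. If $k\ge3$, then Higman's inequality gives $k\ge q+1$, contrary to $k\le q$.
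\end{proof}

For $q$ odd, the case $k=2$ is the theorem of Bamberg and Kealley \cite{BK}. Only a few more lines are needed to finish it, so we include them.

\begin{proposition}\label{veronesean}
If $\pol=\h(3,q^2)$, then $q$ is odd and $\s$ is projectively equivalent to $\mathcal V$.
\end{proposition}

\begin{proof}
Blocks have two points by Proposition \ref{ktwo}. So $\Theta^2=1\ne\Theta$ on triples of distinct points, by Proposition \ref{segre}. Hence $q$ is odd and $\Theta=-1$, that is, all Segre invariants lie in $\F_q$.
Fix $o\in\s$ and scale the other representatives so that $h(o,u)=1$. Then $h(u,v)\in\F_q$ for all $u,v\in\s$.

Any three points of $\s$ span a nondegenerate plane, so the span of $\s$ is nondegenerate of vector dimension $3$ or $4$. Choose a basis of it from $\s$, and let $U$ be the $\F_q$-span of this basis.
The Gram matrix of the basis is invertible over $\F_q$, so all our representatives lie in $U$. On $U$, the form $h$ is symmetric and nondegenerate, and $\s$ gives $q^2+1$ pairwise non-orthogonal singular points.
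A conic, or a hyperbolic quadric of $\PG(3,q)$, has at most $q+1$ such points. Therefore $\dim U=4$ and $\s$ is an elliptic quadric of $U$.

Likewise, $\mathcal V$ is the elliptic quadric of the $\F_q$-space $\{(a,x,x^q,b):a,b\in\F_q,\ x\in\F_{q^2}\}$.
Any two elliptic forms on $\F_q^4$ are isometric, and such an isometry extends $\F_{q^2}$-linearly to an isometry of $h$ taking $\s$ to $\mathcal V$.
\end{proof}

\subsection{The parabolic quadric}

Let $\pol=\Q(4,q)$ with $q$ odd. If $k=2$, then $\s$ is a BLT-set by Lemma \ref{size}.

\begin{proposition}\label{parabolic}
If $\pol=\Q(4,q)$ and $k\ge3$, then $q=5$ and $k=4$.
\end{proposition}

\begin{proof}
Let $\ell$ be an external line and let $Y$ be any $k$-point on it. By Proposition \ref{flat}, the plane $\ker\sigma_1^Y$ meets the quadric in a non-singular conic $C$ containing $K_Y$, and $\ell$ meets $C$ in a point $w\ne Y$.
The quadratic form $\sigma_2^Y$ vanishes on $K_Y$. If $k\ge5$, then it vanishes on all of $C$, so that $\sigma_1^Y(w)=\sigma_2^Y(w)=0$. This contradicts Lemma \ref{roots}(b), and hence $k\in\{3,4\}$.

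Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$, and let $\Delta$ be the determinant of a Gram matrix of $h$.
Define a real symmetric matrix $E$, indexed by $\s$, by $E_{uv}:=\chi(-2\Delta h(u,v))$.
Three distinct points $u,v,x\in\s$ have Gram determinant $2a$, where $a=h(u,v)h(v,x)h(x,u)\neq0$. The projective line $\langle u,v,x\rangle^\perp$ therefore has discriminant $2a\Delta$ modulo squares, and
\[
m(u,v,x)=1+\chi(-2a\Delta)=1+E_{uv}E_{vx}E_{xu}.
\]
As $m(u,v)=q+1$, equation \eqref{triads} becomes $(E^2)_{uv}=(k-1-q)E_{uv}$ for $u\ne v$. Also $(E^2)_{uu}=(k-1)q$. Thus
\[
\big(E-(k-1)I\big)\big(E+qI\big)=0.
\]
Since $E$ has trace zero, the eigenvalue $-q$ has multiplicity $(k-1)|\s|/(q+k-1)$. Modulo $q+k-1$ we have $|\s|\equiv-k(k-2)$, and so $q+k-1$ divides $k(k-1)(k-2)$.

If $k=3$, then $q+2$ divides $6$, which is impossible for $q$ odd. If $k=4$, then $q+3$ divides $24$. Also $4$ divides $q-1$ by Lemma \ref{free}, and $p\ne3$ by Proposition \ref{flat}. This leaves $q=5$.
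\end{proof}

\begin{proposition}\label{sporadic}
Up to projective equivalence, $\Q(4,5)$ has at most one partial ovoid of type $(0,4)$.
\end{proposition}

\begin{proof}
Here $|\s|=16$ and $z=2$. Take $h$ to be the standard inner product on $\F_5^5$, and call $N(w):=h(w,w)$ the norm of $w$.
As $-1$ is a square in $\F_5$, a nondegenerate projective line has two singular points if its discriminant is a square, and is anisotropic otherwise.

We first pair off the free points. Let $A$ be free. Each of the six lines on $A$ has exactly one more free point, and we let $C_A$ be the set of these six points. Consider the linear form
\[
\tau(w):=\sum_{x\in\s}\frac{h(w,x)}{h(A,x)}.
\]
We have $\tau(A)=16=1$. For $B\in C_A$, the terms of $\tau(B)$ take each non-zero value four times, so $\tau(B)=0$.
Hence $C_A$ is the conic of the nondegenerate plane $W:=A^\perp\cap\ker\tau$. Let $A'$ be the second singular point of $W^\perp$.
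Every line on $A'$ meets $C_A$ and is therefore external. So $A'$ is free, and $C_{A'}=C_A$ is the set of all common neighbours of $A$ and $A'$.

This construction applies to every free point. If $B\in C_A$, then $A,A'\in C_B$, and so $B'\in C_A$. Thus $C_A$ splits into three pairs $\{B_i,B_i'\}$.
Let $e_i$ be the pole in $W$ of the secant $\langle B_i,B_i'\rangle$. The plane $W$ and these secants have square discriminant, so we may assume that $N(e_i)=1$.
Two of the secants meet off the conic, so $\langle e_i,e_j\rangle$ is nondegenerate for $i\ne j$. That is, $h(e_i,e_j)\in\{0,\pm2\}$.

Scale so that $h(A,A')=1$. The singular points outside $A^\perp$ are
\[
R(w):=A'+w-\tfrac12N(w)A\quad(w\in W),\qquad\text{and}\qquad h(R(w),R(w'))=-\tfrac12N(w-w').
\]
Write $\s=\{R(w):w\in\Sigma\}$. For $\alpha\in\F_5$, the point $R(\alpha e_i)$ is a common neighbour of $B_i$ and $B_i'$, so it is free. Hence $N(w-\alpha e_i)\ne0$ for all $w\in\Sigma$, which means that
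\begin{equation}\label{anisotropic}
\langle w,e_i\rangle\text{ is an anisotropic projective line, for all $w\in\Sigma$ and $i=1,2,3$.}
\end{equation}

Suppose that no two of the $e_i$ are orthogonal. After changing signs, $h(e_1,e_2)=h(e_1,e_3)=2$. The Gram determinant of $e_1,e_2,e_3$ is then $0$ or $3$, according as $h(e_2,e_3)$ is $2$ or $-2$.
As $3$ is a non-square, the $e_i$ cannot span $W$, so they lie on the anisotropic projective line $M:=\langle e_1,e_2\rangle$.
They are the three points of $M$ with square norm. The other three points of $M$ have non-square norm, and so does the pole $d$ of $M$ in $W$.
Exactly two anisotropic projective lines of $W$ pass through $e_i$, because $\langle B_i,B_i'\rangle$ has two points of non-square norm. They are $M$ and $\langle e_i,d\rangle$.
By \eqref{anisotropic}, every vector of $\Sigma$ represents either $d$ or one of the three points of $M$ of non-square norm. There are just $16$ such vectors, so all of them lie in $\Sigma$.
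But for $w\in\Sigma\cap M$ we can solve $N(w-\alpha d)=N(w)+\alpha^2N(d)=0$ with $\alpha\ne0$, and this gives two collinear points of $\s$, a contradiction.

So we may assume that $h(e_1,e_2)=0$. Extend to an orthonormal basis $e_1,e_2,e$ of $W$, and write $w=(w_1,w_2,w_3)$ in this basis.
By \eqref{anisotropic}, both $w_2^2+w_3^2$ and $w_1^2+w_3^2$ are non-squares for $w\in\Sigma$. Over $\F_5$, this says that $w_1^2=w_2^2=w_3^2\ne0$.
Exactly $16$ vectors satisfy this condition. Therefore $\s$ is determined by the basis $A,A',e_1,e_2,e$, whose Gram matrix does not depend on $\s$.
\end{proof}

\subsection{The quadrangle $\h(4,q^2)$ and its dual}\label{sec:h4}

\begin{proposition}\label{h4}
The space $\pol$ is not $\h(4,q^2)$.
\end{proposition}

\begin{proof}
Suppose that it is, and let $u,v,x\in\s$ be distinct. Then $m(u,v)=q^3+1$. Also, $m(u,v,x)$ is $q^3+1$, $q+1$ or $1$, according as the three points span a projective line, a nondegenerate plane or a degenerate plane.
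Reducing \eqref{triads} modulo $q$ gives $k\equiv1\pmod q$. So the positive integer $z-1=(q^2-1)/k$ is at most $q-1$ and is congruent to $-1$ modulo $q$. Hence
\[
z=q,\qquad k=q+1,\qquad |\s|=q^3+1.
\]
Let $b(u,v):=|\s\cap\langle u,v\rangle|$, and let $n(u,v)$ be the number of $x\in\s$ for which $\langle u,v,x\rangle$ is a nondegenerate plane.
Subtracting $1$ from each term on the left of \eqref{triads} gives $q^3(b(u,v)-2)+q\,n(u,v)=q^4-2q^3+q$, that is,
\begin{equation}\label{nuv}
n(u,v)=q^2\big(q-b(u,v)\big)+1.
\end{equation}
In particular, $b(u,v)\le q$ and $n(u,v)\ge1$. Let $\bar n$ be the average of $n(u,v)$ over all ordered pairs of distinct points of $\s$.

By Lemma \ref{spanning}, at most $q-2$ of the $q^2-q+1$ non-free points of an external line are spanning.
All $k$-points lie on equally many external lines, so the proportion of $k$-points that are spanning is at most $(q-2)/(q^2-q+1)$.
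All $k$-points are common neighbours of equally many pairs $(u,v)$. So, on average, at most $(q+1)(q-2)$ of the $q^3+1$ common neighbours of a pair are spanning.
Each point $x$ counted by $n(u,v)$ gives $q+1$ common neighbours $Y$ of $u,v,x$. These lie outside the nondegenerate plane $\langle u,v,x\rangle$, so they are spanning, and each $Y$ arises from at most $k-2=q-1$ points $x$. Therefore
\[
\bar n\le(q-1)(q-2).
\]

For $q=2$, this contradicts $n(u,v)\ge1$. Let $q\ge3$. Every plane is orthogonal to some singular point, and so contains at most $q+1$ points of $\s$.
As $2q-1>q+1$, at most one projective line through $u$ contains $q$ points of $\s$. By \eqref{nuv}, we have $n(u,v)\ge q^2+1$ for all but at most $q-1$ of the $q^3$ points $v\ne u$.
Hence $\bar n\ge(q^2+1)(q^3-q+1)/q^3>q^2$, a contradiction.
\end{proof}

\begin{proposition}\label{h4dual}
The space $\pol$ is not $\h(4,q^2)^D$.
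\end{proposition}

\begin{proof}
Suppose that it is, and view $\s$ as a set of $(k-1)q^3+1$ pairwise disjoint lines of $\h(4,q^2)$. Every other line of $\h(4,q^2)$ meets $0$ or $k$ of them.
For a non-singular point $P$, let $\nu(P)$ be the number of members of $\s$ contained in $P^\perp$.

Let $L$ be any line of $\h(4,q^2)$. Then $L^\perp\setminus L$ is an affine plane of order $q^2$ consisting of non-singular points.
Each $M\in\s$ disjoint from $L$ determines a point $P_M:=L^\perp\cap M^\perp$ of this affine plane. Define the \emph{weight} of a point to be the number of times it arises in this way, and the weight of a set to be the sum of the weights of its points.
Let $g\ne L$ be a projective line of $L^\perp$, meeting $L$ in $X$. Then $P_M\in g$ if and only if $M$ meets the plane $g^\perp$.
This plane meets $\h(4,q^2)$ in $L$ and $q$ further lines through $X$, and $M$ meets at most one of these.

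First take $L\in\s$. Each of the $q$ further lines meets $k-1$ members other than $L$, so every affine line has weight $q(k-1)$. The total weight is $(k-1)q^3$, and an affine point $P$ has weight $\nu(P)-1$.
Summing over the affine lines through $P$ gives
\[
(q^2+1)q(k-1)=(k-1)q^3+q^2(\nu(P)-1).
\]
So $a:=(k-1)/q$ is a positive integer, and $\nu(P)=a+1$. As $L\in\s$ was arbitrary, $\nu$ takes only the values $0$ and $a+1$.

Now take $L$ to be a line meeting no member of $\s$, which exists by Lemma \ref{free}. An affine point $P$ has weight $\nu(P)$, and the total weight is $|\s|$, a multiple of $k$.
No line through a point of $L$ belongs to $\s$, so the weight of every affine line is also a multiple of $k$.
Summing over the affine lines through a point of non-zero weight shows that $k$ divides $|\s|+q^2(a+1)$. Thus $k=aq+1$ divides $a+1$, which is absurd.
\end{proof}

\subsection{Conclusion of the proof}

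\begin{proof}[Proof of Theorems \ref{hermitian} and \ref{maintheorem}]
Let $\s$ have type $(0,k)$ and suppose that it is not an ovoid. By Propositions \ref{reduction}, \ref{h4} and \ref{h4dual}, the space is $\h(3,q^2)$, or $\Q(4,q)$ with $q$ odd.
In the first case, Propositions \ref{ktwo} and \ref{veronesean} give (ii). In the second, either $\s$ is a BLT-set, or $(q,k)=(5,4)$ and $\s$ is unique, by Propositions \ref{parabolic} and \ref{sporadic}.
It remains to check that the sets listed have the stated types.

For a point $Y$ outside an ovoid, every generator on $Y$ contains exactly one point of the ovoid. All points lie on equally many generators, and so do all lines. Hence the number of neighbours of $Y$ in the ovoid is constant; in $\h(3,q^2)$ it is $q+1$.
For $q$ odd, any three points of $\mathcal V$ span a nondegenerate plane, so they have no common neighbour. Thus (ii) and (iii) have type $(0,2)$ by Lemma \ref{size}.

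In (iv), distinct points have inner product $\pm1$ or $\pm3$, so the set is a partial ovoid. It is invariant under permutations and sign changes of the coordinates.
Up to these symmetries, every other singular point is $(1,2,0,0,0)$ or $(1,1,2,2,0)$. The first is orthogonal to no vector $(\varepsilon_0,\dots,\varepsilon_4)\in\{\pm1\}^5$.
The second is orthogonal to such a vector exactly when $\varepsilon_0+\varepsilon_1=\varepsilon_2+\varepsilon_3=0$, which gives eight vectors and so four points. Hence the type is $(0,4)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{byproduct}]
By Lemma \ref{size} and Theorem \ref{maintheorem}, it suffices to show that $\s$ is completely regular if and only if it has type $(0,k)$. The forward implication is immediate.
Conversely, let $A$ be the adjacency matrix of the collinearity graph and let $\mathcal X$ be the set of $k$-points, so that $A\mathbf 1_{\s}=k\mathbf 1_{\mathcal X}$.
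The graph is strongly regular, so $A\mathbf 1_{\mathcal X}=k^{-1}A^2\mathbf 1_{\s}$ lies in the span of $\mathbf 1_{\s}$, $\mathbf 1_{\mathcal X}$ and the all-ones vector.
This span is therefore invariant under $A$, which says that the distance partition is equitable.
\end{proof}

\section{Some remarks on the proof}

The product computed in Proposition \ref{segre} is the $k$-fold version of the one used by Bamberg and Kealley \cite{BK}, which in turn descends from Segre's lemma of tangents \cite{Segre}.
When $k=2$ it relates two points of $\s$, and that is enough. For larger $k$ it only relates the $k$ points of $K_Y$ to one another, and it becomes useful once we know that they lie on a projective line.
This is supplied by Proposition \ref{flat}, which plays the part of the theorem of Blokhuis and Sz\H{o}nyi \cite{BS} that the tangents at collinear points of a regular semioval are concurrent.
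The quadrangle in Proposition \ref{ktwo} is an instance of De Bruyn's construction from admissible triples \cite{DeBruyn}.
The matrix in Proposition \ref{parabolic} is the Seidel matrix of a regular two-graph, and the integrality condition used there is a standard one (see \cite{Taylor}).

Our contribution concerns $k\ge3$, and we claim no novelty for the cases with $k=2$. Many inequivalent ovoids and BLT-sets are known, and Theorem \ref{maintheorem} does not attempt to list them.
There is also a second way in which one might hope to extend \cite{BK}. Under the Klein correspondence, a special set becomes a pseudo-oval of $\PG(5,q)$ that lies on an elliptic quadric, and one may ask whether every pseudo-oval in odd characteristic is a pseudo-conic \cite[Open problem 3]{HT}.
Our arguments depend on the polar space throughout, and they do not answer that question.

\section*{Declaration of generative AI use}

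This paper was produced by an AI system. None of the proofs relies on a computer calculation.

\end{document}
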